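# Multipoint stress and flux methods of every order on simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct multipoint stress methods for linear elasticity on simplicial meshes, in every dimension and of every order. The only global unknown is a discontinuous displacement of degree $k\ge 0$. Its matrix is symmetric positive definite and couples only cells that share a vertex. The stress is a local function of the displacement. It is pointwise symmetric, $H(\operatorname{div})$-conforming and in equilibrium with the projected load.

For any bounded measurable compliance tensor, the stress error is bounded by the cellwise polynomial approximation error of the stress alone. The method is therefore locking-free and keeps its order $k+1$ across material interfaces resolved by the mesh. The same principle gives multipoint flux methods for Darcy flow, and local coderivatives for Hodge Laplacians, at every order.

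## 1. Introduction

Multipoint methods aim at discretizations that have only cell unknowns, are conservative, lead to a symmetric positive definite (SPD) matrix, give the flux or stress by a local formula, and remain accurate for discontinuous materials [20]. In elasticity one also wants a symmetric stress and no locking.

### Previous results

**Elasticity.** Ambartsumyan, Khattatov, Nordbotten and Yotov [1] obtained a displacement-only SPD scheme on simplices by vertex quadrature. It has the following limitations.

- It is first order, and its stress is only weakly symmetric.
- Its stability proof assumes that the mesh can be partitioned into patches of interior vertices.
- Its error bound requires the rotation, or a rescaled rotation, to lie in $H^1(\Omega)$. This generally fails at material interfaces.
- Its proof uses a lower bound on the compliance, which degenerates in the incompressible limit.

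The related schemes in [2, 6, 14, 25] are also of low order and do not impose exact symmetry. Yang and Xie [24] achieve exact symmetry with mass lumping, but only on triangles, with stress degree at least three, enriched displacements and special quadrature rules.

Among finite volume methods, those of [16, 19] allow general grids, but they are generally nonsymmetric and their convergence proofs assume a local coercivity condition. The two-point method [21] has additional unknowns, and its convergence proof assumes face-orthogonal grids.

**Darcy flow and Hodge Laplacians.** On simplices there are local methods of first order [8, 18, 23] and, for Darcy flow, of second order [11]. Arbitrary order is known on quadrilateral and cubical meshes [3, 17]. Wess et al. [22] note that a lumping recipe for arbitrary degree on simplices remained open. They bypass the question by using broken spaces on dual cells.

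### What is new

We use no quadrature. We approximate separately each term of $\sigma=\sum_a\psi_a\sigma$, where the $\psi_a$ are the hat functions, in the energy with weight $1/\psi_a$. This is a Galerkin method whose stress matrix is block diagonal by construction.

- **Theorem 1** gives all the properties listed above, for all $d\ge2$ and $k\ge0$. It removes each of the four limitations of [1]. For $k=0$ it uses the same global unknowns and stencil as [1].
- **Theorem 2 and Corollary 3** give conforming multipoint flux methods and local coderivatives of arbitrary order on simplices. The flux is compared with that of the fully coupled mixed method, with an explicit constant that is uniform in the mesh, the cellwise constant coefficient and the degree.

To our knowledge, Theorem 1 is new even for $k=0$, and no conforming multipoint method of arbitrary order was known on simplices, even for Poisson's equation.

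### Credit and scope

The splitting $\sum_a\psi_a\sigma$ comes from flux equilibration [7]. Diening, Storn and Tscherpel [10] used hat-weighted patch projections to study the $L^2$ projection onto Lagrange spaces. For those spaces, the operator in Theorem 2, its exactness in degree $n-1$ and the constant $2+d/n$ are theirs. Lemma 4 uses ideas from composite stress elements [9, 15] and the bubbles of Hu and Zhang (see [13]).

The paper is theoretical and contains no computations. Our patch problems for elasticity are larger than those of [1]. Section 8 shows that Theorem 1 cannot extend to general polygonal meshes with the same unknowns and stencil.

## 2. The method and the main theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polytope with a conforming simplicial mesh $\mathcal T$. Put $h_T=\operatorname{diam}T$ and $h=\max h_T$. Let $\Gamma_D$ be a nonempty union of closed boundary facets, and let $\Gamma_N$ be the union of the others.

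We write $\nu$ for outward normals, $\mathbb S$ for the symmetric matrices, and $RM$ for the rigid motions $c+Wx$ with $W$ skew. The $L^2$ norm on a set $S$ is $\|\cdot\|_S$, and we omit $S=\Omega$. Let $H^1_D$ be the space of $H^1$ vector fields vanishing on $\Gamma_D$, and put
$$\Sigma=\{\tau\in L^2(\Omega;\mathbb S):\operatorname{div}\tau\in L^2,\ \tau\nu=0\text{ on }\Gamma_N\}.$$

The compliance $A(x):\mathbb S\to\mathbb S$ is measurable, symmetric, bounded and uniformly positive definite. Put
$$\|\tau\|_A^2=(A\tau,\tau),\qquad \alpha_T=\operatorname{ess\,sup}_T|A|,\qquad \alpha=\max_T\alpha_T .$$

Given $f\in L^2$ and $u_D\in H^1$, let $\sigma\in\Sigma$ and $u\in u_D+H^1_D$ solve $A\sigma=\varepsilon(u)$ and $\operatorname{div}\sigma=f$. For piecewise polynomial $\tau\in\Sigma$,
$$(A\sigma,\tau)+(u,\operatorname{div}\tau)=G(\tau):=\int_{\Gamma_D}u_D\cdot\tau\nu. \tag{1}$$

Fix $k\ge0$. Let $V_h$ be the space of discontinuous vector fields of degree at most $k$ on $\mathcal T$, with $L^2$ projection $\Pi$. For a vertex $a$, let $\mathcal T_a$ be the set of simplices containing $a$, let $\omega_a$ be their union, and put $h_a=\operatorname{diam}\omega_a$. For fields supported in $\omega_a$ define
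$$(\tau,\eta)_{A,a}=\int_{\omega_a}\frac{A\tau:\eta}{\psi_a},\qquad \|\tau\|_a^2=\int_{\omega_a}\frac{|\tau|^2}{\psi_a}.$$

Split each simplex into $d+1$ subsimplices by joining its facets to its centroid, and put $N=\max(k,d)+1$. Let $Y_a$ be the space of $\tau\in\Sigma$ that are supported in $\omega_a$, are polynomials of degree at most $N$ on each subsimplex, and satisfy
$$\|\tau\|_a<\infty,\qquad \operatorname{div}\tau\in V_h .$$
The first condition forces $\tau$ to vanish on the facets opposite $a$.

**The method.** Find $u_h\in V_h$ and $\sigma_a\in Y_a$, for all vertices $a$, such that
$$
\begin{aligned}
(\sigma_a,\tau)_{A,a}+(u_h,\operatorname{div}\tau)&=G(\tau)&&\text{for all }\tau\in Y_a\text{ and all }a,\\
\operatorname{div}\sigma_h&=\Pi f,&&\text{where }\sigma_h=\textstyle\sum_a\sigma_a .
\end{aligned}\tag{2}
$$

For $k=0$ only, we assume throughout:

**(M)** Every simplex either has a vertex in the interior of $\Omega$ or has all its vertices on $\Gamma_D$.

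This is automatic if $\Gamma_D=\partial\Omega$. It also follows from the mesh hypothesis of [1].

Fix $p>2$. For $\sigma\in\Sigma\cap L^p$ define
$$|||\eta|||_T=h_T^{d/2-d/p}\|\eta\|_{L^p(T)}+h_T\|\operatorname{div}\eta\|_T,$$
$$E_T(\sigma)=\min_{q\in P_k(T;\mathbb S)}|||\sigma-q|||_T,\qquad E(\sigma)^2=\sum_TE_T(\sigma)^2 .$$

Constants in $\lesssim$ depend only on $d,k,p,\Omega,\Gamma_D$ and the shape regularity of $\mathcal T$, and on $s$ where a Sobolev exponent $s$ appears. **They do not depend on $A$.** No quasi-uniformity is assumed.

For $p$ close enough to $2$, Sobolev embedding and the Bramble–Hilbert lemma give
$$E_T(\sigma)\lesssim\begin{cases}h_T^s\|\sigma\|_{H^s(T)},&1\le s\le k+1,\\ h_T^s\|\sigma\|_{H^s(T)}+h_T\|\operatorname{div}\sigma\|_T,&0<s<1.\end{cases}\tag{3}$$

**Theorem 1.** Problem (2) has a unique solution, with the following properties. In (ii)–(iv) assume $\sigma\in L^p$.

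**(i) Locality.** Each $\sigma_a$ is determined by $u_h|_{\omega_a}$ and the boundary data on that patch. Eliminating the $\sigma_a$ leaves an SPD system for $u_h$ that couples only simplices sharing a vertex. The stress $\sigma_h$ lies in $\Sigma$, and its traction on a facet involves only the cells touching that facet.

**(ii) Error bounds.**
$$\|\sigma-\sigma_h\|_A^2\lesssim\begin{cases}\sum_T\alpha_TE_T(\sigma)^2,&k\ge1,\\ \alpha E(\sigma)^2,&k=0,\end{cases}\qquad\quad \|\Pi u-u_h\|\lesssim\alpha E(\sigma).$$

**(iii) No locking.** Let $A$ be isotropic, with Lamé coefficients $\lambda(x)\ge0$ and $\mu_-\le\mu(x)\le\mu_+$. Then $\|\sigma-\sigma_h\|\le CE(\sigma)$. The constant depends on $A$ only through $\mu_+/\mu_-$ and, if $\Gamma_D=\partial\Omega$, through $\|\kappa\|_{L^2}/\|\kappa\|_{L^1}$, where $\kappa=(2\mu+d\lambda)^{-1}$.

**(iv) Superconvergence.** Suppose that for some $s\in(0,1]$, the solution $(\zeta,z)$ with any load $\varphi\in L^2$ and zero boundary data satisfies
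$$\sum_T\big(\|\zeta\|_{H^s(T)}^2+\|z\|_{H^{1+s}(T)}^2\big)\le C_r^2\|\varphi\|^2.$$
Then $\|\Pi u-u_h\|\le Ch^sE(\sigma)$ for $k\ge1$. For $k=0$ the same bound holds with the additional term $Ch\|f-\Pi f\|$. Here $C$ also depends on $\alpha$ and $C_r$.

If the Lamé coefficients are constant on fixed subdomains $\Omega_j$, the last ratio in (iii) is at most $\max_j|\Omega_j|^{-1/2}$, whatever their values.

By (3), a cellwise smooth stress is approximated with order $k+1$. With $s=1$ and cellwise smooth data, (iv) gives order $k+2$. No norm of the rotation occurs. In particular, if $\sigma$ is piecewise of degree $k$, then $\sigma_h=\sigma$ and $u_h=\Pi u$ for every $A$.

## 3. Three local lemmas

Put $m=\max(k,1)$ and $v\odot w=v\otimes w+w\otimes v$.

**Lemma 4 (lifting).** Let $T$ have vertices $a=x_0,x_1,\dots,x_d$, barycentric coordinates $\psi_0,\dots,\psi_d$, and facets $F_i$ opposite $x_i$. Suppose $\varphi\in P_k(T)^d$ and $g_i\in\psi_0P_m(F_i)^d$, $1\le i\le d$, are *equilibrated*:
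$$(\varphi,r)_T=\sum_{i=1}^d\int_{F_i}g_i\cdot r\qquad\text{for all }r\in RM.$$
Then there is a symmetric $\tau\in H(\operatorname{div};T)$, of degree at most $N$ on each subsimplex, with
$$\operatorname{div}\tau=\varphi,\qquad \tau=0\text{ on }F_0,\qquad \tau\nu=g_i\text{ on }F_i,$$
and
$$\|\psi_0^{-1/2}\tau\|_T\lesssim h_T\|\varphi\|_T+h_T^{1/2}\sum_i\|g_i\|_{F_i}.$$

*Proof.* Under $x=B\hat x+x_0$, use the transformations
$$\tau=B\hat\tau B^T,\qquad \varphi=B\hat\varphi,\qquad g_i=|B^T\nu|B\hat g_i,\qquad \hat r=B^Tr.$$
They preserve symmetry, rigid motions, equilibrium and the required equations. It therefore suffices to construct $\tau$, with finite weighted norm, on the reference simplex $x_0=0$, $x_i=e_i$. The data space is finite dimensional, so a linear right inverse is bounded, and scaling gives the estimate.

The subsimplex adjacent to $F_i$ is $K_i=\{\psi_i=\min_j\psi_j\}$. The continuous function $\theta=\psi_0-\min_j\psi_j$ vanishes on $K_0$ and equals $\psi_0$ on $\partial T$.

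On $K_i$ with $i\ge1$, we have $\psi_0=\theta+\psi_i$. This is a sum of two nonnegative affine functions with independent gradients, so $1/\psi_0$ is integrable on $K_i$. Hence every bounded field vanishing on $K_0$ has finite weighted norm.

*Step 1: the load.* Use Cartesian coordinates $y$ in which $F_0\subset\{y_1=0\}$. Set
$$\tau_{1j}=\tau_{j1}=\int_0^{y_1}\varphi_j\quad(j\ge2),\qquad \tau_{11}=\int_0^{y_1}\Big(\varphi_1-\sum_{j\ge2}\partial_j\tau_{1j}\Big),$$
with all other entries zero. This field lies in $\psi_0P_k(T;\mathbb S)$ and has divergence $\varphi$. Subtracting it, we may assume $\varphi=0$.

*Step 2: the tractions.* Let $\mathbf 1=e_1+\dots+e_d$. For distinct $i,j\ge1$ define
$$Q_{ij}=\mathbf 1\odot e_j\text{ on }K_i,\qquad Q_{ij}=-\mathbf 1\odot e_i\text{ on }K_j,\qquad Q_{ij}=0\text{ elsewhere}.$$
For $l,l'\ge1$, the facet $K_l\cap K_{l'}$ has normal $e_l-e_{l'}$, which is orthogonal to $\mathbf 1$. Multiplying $Q_{ij}$ by $e_i-e_j$ gives $-\mathbf 1$ on both sides of $K_i\cap K_j$. On the other such facets its traction is zero on both sides. So $Q_{ij}$ has continuous tractions within $K_1\cup\dots\cup K_d$.

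Put $J_{ii}=e_i\otimes e_i$ and $J_{ij}=\frac12(e_i\odot e_j+Q_{ij})$. Then $J_{ij}e_l=\delta_{il}e_j$ on $K_l$. Write $g_i=\psi_0\sum_jw_{ij}e_j$ with $w_{ij}\in P_m(T)$. Since $\nu=-e_i$ on $F_i$, the field
$$\tau'=-\theta\sum_{i,j}w_{ij}J_{ij}$$
has the required tractions. It lies in $H(\operatorname{div};T)$ and vanishes on $K_0$. Its divergence $\rho$ is piecewise of degree at most $N-1$, and equilibrium gives $(\rho,r)_T=0$ for $r\in RM$.

It remains to remove $\rho$ using fields that vanish on $K_0$ and have no traction on $\partial T$.

*Step 3: the resultants of $\rho$.* For $2\le i\le d$, let $b_i$ be the product of the $d$ hat functions of the split that belong to the vertices of $K_1\cap K_i$. It is supported in $K_1\cup K_i$ and vanishes on all other facets of these two subsimplices.

A rigid motion vanishing on a facet is zero. Also, every affine vector field $w$ equals $q\nu$ with $q=w\odot\nu-(w\cdot\nu)\nu\otimes\nu$. Hence there is $q_i\in P_1(T;\mathbb S)$ with
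$$\int_{K_1\cap K_i}b_i\,q_i\nu_{K_i}\cdot r=(\rho,r)_{K_i}\qquad\text{for all }r\in RM.$$
Subtract $\sum_ib_iq_i$, which has degree at most $d+1\le N$. The remaining divergence is orthogonal to $RM$ on $K_2,\dots,K_d$. By summation it is also orthogonal to $RM$ on $K_1$.

*Step 4: the remainder.* Let $K=K_i$, $i\ge1$, have barycentric coordinates $\chi_j$ and edge vectors $t_{jl}$. For $v\in P_{N-1}(K)^d$ put
$$\mathcal Bv=\sum_{j<l}\chi_j\chi_l\,\big(t_{jl}\cdot\varepsilon(v)t_{jl}\big)\,t_{jl}\otimes t_{jl}.$$
This field has degree at most $N$ and no traction on $\partial K$. So $\operatorname{div}\mathcal B$ maps $P_{N-1}(K)^d\cap RM^\perp$ into itself. The map is injective, because
$$-(\operatorname{div}\mathcal Bv,v)_K=\sum_{j<l}\int_K\chi_j\chi_l\big(t_{jl}\cdot\varepsilon(v)t_{jl}\big)^2$$
and the $t_{jl}\otimes t_{jl}$ span $\mathbb S$. It is therefore onto, and the remaining divergence can be removed. ∎

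A *traction system at $a$* is a family $g_{T,F}\in\psi_aP_m(F)^d$, indexed by $T\in\mathcal T_a$ and the facets $F$ of $T$ that contain $a$. We require opposite values on the two sides of an interior facet, and the value zero on facets in $\Gamma_N$. Write
$$\langle g,r\rangle_{\partial T}=\sum_F\int_Fg_{T,F}\cdot r.$$
Fields as in Lemma 4 whose tractions form such a system glue to an element of $Y_a$.

Put $R_a=\{0\}$ if $a\in\Gamma_D$, and $R_a=RM$ otherwise.

**Lemma 5 (transport of forces and moments).** For $T\in\mathcal T_a$, let $\ell_T$ be linear functionals on $RM$ with $|\ell_T(r)|\le L\|r\|_T$. Suppose $\sum_T\ell_T$ vanishes on $R_a$. Then there is a traction system with
$$\langle g,r\rangle_{\partial T}=\ell_T(r)\quad(r\in RM,\ T\in\mathcal T_a),\qquad \|g_{T,F}\|_F\lesssim h_a^{1/2}L.$$

*Proof.* A skew matrix is determined by its action on a hyperplane. Scaling therefore gives $\|r\|_{\omega_a}\lesssim h_a^{1/2}\|\psi_a^{1/2}r\|_F$ for $r\in RM$ and every facet $F\ni a$. By the Riesz theorem, any partial sum of the $\ell_T$ is represented on $F$ by a traction in $\psi_aRM|_F$ of norm $\lesssim h_a^{1/2}L$.

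Since $\Omega$ is Lipschitz, $\mathcal T_a$ is connected through facets. Choose a spanning tree. If $a\in\Gamma_D$, root it at a simplex with a Dirichlet facet containing $a$.

On the facet between $T$ and its parent, let $g_{T,F}$ represent the sum of the functionals over the subtree rooted at $T$. The parent receives the opposite traction. If $a\in\Gamma_D$, represent the total sum on the Dirichlet facet of the root. Otherwise the total sum is zero. Set all other tractions to zero. ∎

The next lemma is needed only for $k=0$. It says that the centroids around an edge determine a rigid motion.

**Lemma 6.** Let $k=0$, and let $[a,b]$ be an edge with an endpoint in the interior of $\Omega$. Let $\omega$ be the union of the simplices containing this edge. Then $\|r\|_\omega\lesssim\|\Pi r\|_\omega$ for all $r\in RM$.

*Proof.* First let $\ell$ be a scalar affine function with $\ell(a)=\ell(b)$, and put $\ell_0=\ell-\ell(a)$. The formula $\int_T\psi_i\psi_j=|T|(1+\delta_{ij})/((d+1)(d+2))$ gives
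$$\int_T\ell_0\psi_c=\frac{d+1}{d+2}\int_T(\Pi\ell_0)\psi_c\qquad\text{for }c\in\{a,b\},\ T\subset\omega.$$
The function $\beta=\psi_a\psi_b$ lies in $H^1_0(\Omega)$, and $\nabla\beta=\psi_a\nabla\psi_b+\psi_b\nabla\psi_a$ has integral zero. Hence
$$\Big(\int_\omega\beta\Big)\nabla\ell=-\int_\omega\ell_0\nabla\beta=-\frac{d+1}{d+2}\int_\omega(\Pi\ell)\nabla\beta.$$
It follows that $h_a\|\nabla\ell\|_\omega\lesssim\|\Pi\ell\|_\omega$, and so $\|\ell\|_\omega\lesssim\|\Pi\ell\|_\omega$.

Now let $r=c+Wx$, and let $t$ be a unit vector along the edge. The function $\ell=t\cdot r$ takes equal values at $a$ and $b$, and $\nabla\ell=-Wt$. Thus $h_a\|Wt\|_\omega\lesssim\|\Pi r\|_\omega$. The field
$$\tilde r=r-\big(t\cdot(x-a)\big)Wt$$
therefore satisfies $\|r-\tilde r\|_\omega\lesssim\|\Pi r\|_\omega$. Since $\tilde r(a)=\tilde r(b)$, the first part applies to each component. It gives $\|\tilde r\|_\omega\lesssim\|\Pi\tilde r\|_\omega\lesssim\|\Pi r\|_\omega$. ∎

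## 4. A discrete Korn inequality

For $v\in V_h$ define
$$|v|_a=\sup_{0\ne\tau\in Y_a}\frac{(v,\operatorname{div}\tau)}{\|\tau\|_a},\qquad |v|_h^2=\sum_a|v|_a^2.$$
Choose a vertex $b_T$ of each simplex $T$, in the interior of $\Omega$ whenever possible.

**Lemma 7.** Let $v\in V_h$, and let $r_a\in R_a$ minimize $\|v-\Pi r_a\|_{\omega_a}$. Then
$$\|v\|^2+\sum_T\Big(\|\nabla r_{b_T}\|_T^2+h_T^{-2}\sum_{a\in T}\|r_a-r_{b_T}\|_T^2\Big)\lesssim|v|_h^2.\tag{4}$$

*Proof.* The residual $\varphi=(v-\Pi r_a)|_{\omega_a}$ is orthogonal to $\Pi R_a$, and hence to $R_a$. Apply Lemma 5 with $\ell_T(r)=(\varphi,r)_T$, and then Lemma 4. We obtain $\tau\in Y_a$ with $\operatorname{div}\tau=\varphi$ and $\|\tau\|_a\lesssim h_a\|\varphi\|$. Since $\|\varphi\|^2=(v,\operatorname{div}\tau)$,
$$\|v-\Pi r_a\|_{\omega_a}\lesssim h_a|v|_a.\tag{5}$$

Next, for every vertex $a$ of $T$,
$$\|r_a-r_{b_T}\|_T\lesssim h_T\big(|v|_a+|v|_{b_T}\big).\tag{6}$$
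For $k\ge1$ this follows from (5), because $\Pi$ fixes $RM$. For $k=0$ and interior $b_T$, it follows from (5) and Lemma 6. In the remaining case, (M) makes both rigid motions zero.

The field $w=\sum_a\psi_ar_a$ lies in $H^1_D$. On $T$ we have $w-r_{b_T}=\sum_{a\in T}\psi_a(r_a-r_{b_T})$. So (6) gives
$$\sum_T\big(h_T^{-2}\|w-r_{b_T}\|_T^2+\|\nabla(w-r_{b_T})\|_T^2\big)\lesssim|v|_h^2.$$
In particular $\|\varepsilon(w)\|\lesssim|v|_h$. Korn's inequality gives $\|w\|_{H^1}\lesssim|v|_h$, and hence $\sum_T\|r_{b_T}\|_{H^1(T)}^2\lesssim|v|_h^2$. Together with (5) and (6), this proves (4). ∎

## 5. Approximation of the fields $\psi_a\sigma$

**Proposition 8.** For every $\sigma\in\Sigma\cap L^p$ there are $I_a\sigma\in Y_a$ with
$$\operatorname{div}\sum_aI_a\sigma=\Pi\operatorname{div}\sigma,\qquad \sum_a\|\psi_a\sigma-I_a\sigma\|_a^2\lesssim E(\sigma)^2.$$
For $k\ge1$ the estimate holds cell by cell:
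$$\|\psi_a^{-1/2}(\psi_a\sigma-I_a\sigma)\|_T\lesssim E_T(\sigma).\tag{7}$$

*Proof.* We use the standard facet traces for $p>2$ ([5, §2.5], [12, Ch. 17]). If $\eta\in L^p(T)$ and $\operatorname{div}\eta\in L^2(T)$, then $\langle\eta\nu,w\rangle_F$ is defined for each facet $F$ and each polynomial $w$ on $F$. Green's formula holds with these pairings, and
$$|\langle\eta\nu,w\rangle_F|\lesssim h_T^{-1/2}|||\eta|||_T\|w\|_F.$$
For $\eta\in\Sigma\cap L^p$, the pairings are opposite on the two sides of an interior facet and vanish on $\Gamma_N$.

Write $E_T=E_T(\sigma)$, and let $q_T$ attain this minimum. Put $\varphi_a=\Pi\operatorname{div}(\psi_a\sigma)$. Define a traction system $g$ at $a$ by
$$\int_Fg_{T,F}\cdot w=\langle\sigma\nu,\psi_aw\rangle_F\qquad\text{for all }w\in P_m(F)^d.$$
Since $q_T\nu\in P_m(F)^d$ and $\operatorname{div}(\psi_aq_T)\in P_k(T)^d$,
$$h_T\|\varphi_a-\operatorname{div}(\psi_aq_T)\|_T+h_T^{1/2}\|g_{T,F}-\psi_aq_T\nu\|_F\lesssim E_T.\tag{8}$$
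Since $m\ge1$, Green's formula gives
$$\langle g,r\rangle_{\partial T}=(\operatorname{div}(\psi_a\sigma),r)_T\qquad\text{for all }r\in RM.\tag{9}$$

*The case $k\ge1$.* By (9), the data $(\varphi_a,g)$ are equilibrated on each $T$. So are the divergence and tractions of $\psi_aq_T$. Lift the difference by Lemma 4 and add $\psi_aq_T$. The resulting fields glue to $I_a\sigma\in Y_a$ with divergence $\varphi_a$. Estimate (7) follows from (8), and $\sum_a\varphi_a=\Pi\operatorname{div}\sigma$.

*The case $k=0$.* Here $\Pi$ changes the moment of the load. We restore the moment balance first within each patch and then between patches. Define the defect
$$j_{a,T}(r)=(\operatorname{div}(\psi_a\sigma),r-\Pi r)_T.$$
Since $\operatorname{div}(\psi_aq_T)$ is constant, we may replace $\sigma$ by $\sigma-q_T$ here. Thus
$$|j_{a,T}(r)|\lesssim h_T^{-1}E_T\|r\|_T.\tag{10}$$

Let $\rho_a$ be the $L^2(\omega_a)$ projection of $\varphi_a$ onto $\Pi R_a$, extended by zero. Summing (9) over $\mathcal T_a$ shows that $\operatorname{div}(\psi_a\sigma)$ is orthogonal to $R_a$. Consequently
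$$(\rho_a,r)=(\varphi_a,\Pi r)=-\sum_{T\in\mathcal T_a}j_{a,T}(r)\qquad\text{for all }r\in R_a.\tag{11}$$

Put $E_a^2=\sum_{T\in\mathcal T_a}E_T^2$. If $a\notin\Gamma_D$, then (M) provides an edge at $a$ with an interior endpoint. Lemma 6 and scaling give $\|r\|_{\omega_a}\lesssim\|\Pi r\|_{\omega_a}$ on $RM$. Choosing $r$ in (11) with $\Pi r=\rho_a$ on $\omega_a$, we get
$$\|\rho_a\|\lesssim h_a^{-1}E_a.$$
If $a\in\Gamma_D$, then $\rho_a=0$.

Apply Lemma 5 to
$$\ell_T(r)=(\varphi_a-\rho_a,r)_T-\langle g,r\rangle_{\partial T}=-(\rho_a,r)_T-j_{a,T}(r).$$
Its hypothesis holds by (11), with $L\lesssim h_a^{-1}E_a$. We obtain a traction system $g'$ such that $(\varphi_a-\rho_a,\,g+g')$ is equilibrated on each $T$. Lifting as in the first case gives $\tau_a\in Y_a$ with
$$\operatorname{div}\tau_a=\varphi_a-\rho_a,\qquad\|\psi_a\sigma-\tau_a\|_a\lesssim E_a.$$

It remains to restore $\rho=\sum_a\rho_a$. Let $v\in V_h$, with $r_a$ as in Lemma 7. Since $v-\Pi r_a$ is orthogonal to $\Pi R_a$ on $\omega_a$, we have $(\rho_a,v)=(\rho_a,r_a)$. Using (11) and $\sum_a\psi_a=1$,
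$$(\rho,v)=-\sum_T\Big[\sum_{a\in T}j_{a,T}(r_a-r_{b_T})+(\operatorname{div}\sigma,\,r_{b_T}-\Pi r_{b_T})_T\Big].$$
For $k=0$ we have $h_T\|\operatorname{div}\sigma\|_T\le E_T$. So (10) and (4) yield
$$|(\rho,v)|\lesssim E(\sigma)\,|v|_h.$$

Now $|v|_h$ is the norm of the functional $(\eta_a)\mapsto\sum_a(v,\operatorname{div}\eta_a)$ on $\bigoplus_aY_a$. By finite-dimensional duality there are $\eta_a\in Y_a$ with
$$\operatorname{div}\sum_a\eta_a=\rho,\qquad \sum_a\|\eta_a\|_a^2\lesssim E(\sigma)^2.$$
Set $I_a\sigma=\tau_a+\eta_a$. ∎

## 6. Proof of Theorem 1

**(i)** Define $S_a:V_h\to Y_a$ by $(S_av,\tau)_{A,a}=-(v,\operatorname{div}\tau)$ for all $\tau\in Y_a$. The field $S_av$ depends only on $v|_{\omega_a}$. The first equation of (2) says that $\sigma_a$ is $S_au_h$ plus the Riesz representative of $G|_{Y_a}$. The second equation then becomes
$$a_h(u_h,v):=\sum_a(S_au_h,S_av)_{A,a}=-(f,v)-\sum_aG(S_av)\qquad(v\in V_h).$$
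The form $a_h$ is symmetric and has the stated stencil. By Lemma 7,
$$a_h(v,v)\ge\alpha^{-1}|v|_h^2\gtrsim\alpha^{-1}\|v\|^2.$$
This proves unique solvability. On a facet $F$ we have $\sigma_h\nu=\sum_{a\in F}\sigma_a\nu$, which gives the last assertion.

**(ii)** Put $\xi_a=\psi_a\sigma-\sigma_a$ and $\Xi^2=\sum_a\|\xi_a\|_{A,a}^2$. Since $(\psi_a\sigma,\tau)_{A,a}=(A\sigma,\tau)$ and $\operatorname{div}Y_a\subset V_h$, equations (1) and (2) give
$$(\xi_a,\tau)_{A,a}=-(\Pi u-u_h,\operatorname{div}\tau)\qquad\text{for all }\tau\in Y_a.\tag{12}$$

Let $\tau_a\in Y_a$ be any family with $\operatorname{div}\sum_a\tau_a=\Pi f$. Testing (12) with $\tau_a-\sigma_a$ and summing gives $\sum_a(\xi_a,\tau_a-\sigma_a)_{A,a}=0$. Also, $\sigma-\sigma_h=\sum_a\psi_a(\xi_a/\psi_a)$ is pointwise a convex combination. Jensen's inequality and this orthogonality give
$$\|\sigma-\sigma_h\|_A^2\le\Xi^2\le\sum_a\|\psi_a\sigma-\tau_a\|_{A,a}^2.\tag{13}$$
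Taking $\tau_a=I_a\sigma$ proves the stress bounds, and shows that $\Xi\lesssim\alpha^{1/2}E(\sigma)$.

By (12), $|\Pi u-u_h|_h\le\alpha^{1/2}\Xi$. Lemma 7 now gives the displacement bound.

**(iii)** Let $\xi=\sigma-\sigma_h$. In the isotropic case
$$A\tau=\frac{1}{2\mu}\operatorname{dev}\tau+\frac\kappa d(\operatorname{tr}\tau)I,\qquad\alpha\le\frac1{2\mu_-},$$
where $\operatorname{dev}\tau$ is the trace-free part. By (ii), $\|\operatorname{dev}\xi\|\le CE(\sigma)$.

Since $h_T\|f-\Pi f\|_T\le E_T(\sigma)$, every $w\in H^1_D$ satisfies
$$|(\xi,\nabla w)|=|(f-\Pi f,w-\Pi w)|\lesssim E(\sigma)\|\nabla w\|.$$
Hence $|(\operatorname{tr}\xi,\operatorname{div}w)|\le CE(\sigma)\|\nabla w\|$. If $\Gamma_N\neq\emptyset$, then $\operatorname{div}:H^1_D\to L^2$ has a bounded right inverse, and the claim follows.

If $\Gamma_D=\partial\Omega$, the range of the divergence consists of the functions of mean zero. We obtain $\|\operatorname{tr}\xi-c\|\le CE(\sigma)$, where $c$ is the mean of $\operatorname{tr}\xi$. In this case $\psi_aI\in Y_a$ for every $a$. Testing (12) with these fields and summing gives $\int_\Omega\kappa\operatorname{tr}\xi=0$. Therefore
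$$|c|\,\|\kappa\|_{L^1}\le\|\kappa\|_{L^2}\|\operatorname{tr}\xi-c\|,$$
which bounds $c$.

**(iv)** Let $(\zeta,z)$ be the solution with load $\varphi=\Pi u-u_h$. Apply Proposition 8 to $\zeta$, with an exponent $p$ for which (3) holds. Then $E(\zeta)\le Ch^s\|\varphi\|$. By (12) and integration by parts,
$$\|\varphi\|^2=-\sum_a(\xi_a,I_a\zeta)_{A,a}=\sum_a(\xi_a,\psi_a\zeta-I_a\zeta)_{A,a}+(f-\Pi f,z-\Pi z).$$
The sum on the right is at most $Ch^sE(\sigma)\|\varphi\|$.

For $k\ge1$ the last term has the same bound, because $\|z-\Pi z\|_T\lesssim h_T^{1+s}\|z\|_{H^{1+s}(T)}$ and $h_T\|f-\Pi f\|_T\le E_T(\sigma)$. For $k=0$ it is at most $Ch\|f-\Pi f\|\|\varphi\|$. ∎

## 7. Polynomial spaces and explicit constants

In this section $\mathcal T$ is any conforming simplicial mesh, with no shape assumption. Let $\mathbb E$ be a Euclidean space, and let $A$ be SPD on $\mathbb E$ and constant on each cell.

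Choose a subspace $Z_F\subset\mathbb E$ for every facet $F$. Let $X_n$ be the space of piecewise $P_n$ fields with values in $\mathbb E$ whose jump on each $F$ takes values in $Z_F$. On a boundary facet, the jump means the trace. Let $X_n(a)$ be the corresponding space on $\omega_a$, with conditions only on the facets containing $a$.

This covers the Lagrange, Brezzi–Douglas–Marini (BDM) and second-kind Nédélec spaces. It also covers the spaces $P_n\Lambda^\ell$ of differential forms [4] and the symmetric $H(\operatorname{div})$-conforming fields of degree $n$.

For $n\ge1$ and $\tau\in X_n$ define
$$\|\tau\|_h^2=\min\Big\{\sum_a(\psi_aAs_a,s_a):\ s_a\in X_{n-1}(a),\ \sum_a\psi_as_a=\tau\Big\}.$$
Let $\delta(\tau)$ be the $\|\cdot\|_A$-distance from $\tau$ to the sum of $X_{n-1}$ and the space of all cellwise constant fields.

**Theorem 2.** The expression $\|\cdot\|_h$ is a Hilbert norm on $X_n$, and
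$$\|\tau\|_A^2\le\|\tau\|_h^2\le\|\tau\|_A^2+\Big(1+\frac dn\Big)\delta(\tau)^2\le\Big(2+\frac dn\Big)\|\tau\|_A^2.\tag{14}$$
Its inverse mass operator is local. For a linear functional $L$ on $X_n$, the solution of $(\tau,\cdot)_h=L$ is $\tau=\sum_a\psi_as_a$, where $s_a\in X_{n-1}(a)$ solves
$$(\psi_aAs_a,s)=L(\psi_as)\qquad\text{for all }s\in X_{n-1}(a).\tag{15}$$

*Proof.* For $\tau\in X_n$ and $q\in X_{n-1}$, define on each cell of $\omega_a$
$$s_a=\tau+\tfrac1n\big((a-x)\cdot\nabla\big)(\tau-q).$$
The terms of degree $n$ cancel by Euler's identity. On a facet $F\ni a$ the vector $a-x$ is tangential, so the jump of $s_a$ lies in $Z_F$. Thus $s_a\in X_{n-1}(a)$.

Since $\sum_a\psi_a(a-x)=0$, we have $\sum_a\psi_as_a=\tau$. For every $\sigma\in L^2(\Omega;\mathbb E)$ it follows that, pointwise,
$$\sum_a\psi_a|A^{1/2}(\sigma-s_a)|^2=|A^{1/2}(\sigma-\tau)|^2+\frac1{n^2}\sum_a\psi_a\big|A^{1/2}((a-x)\cdot\nabla)(\tau-q)\big|^2.$$

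To bound the last term on a cell $T$, put
$$M=\sum_{a\in T}\psi_a(a-x)\otimes(a-x)=\sum_{a\in T}\psi_a\,a\otimes a-x\otimes x.$$
Then $M\nu=0$ on $\partial T$, so $w\mapsto-\operatorname{div}(M\nabla w)$ is symmetric on $P_n(T)$. It maps a homogeneous polynomial $w$ of degree $j$ to $j(j+d)w$ plus terms of lower degree. Its largest eigenvalue is therefore $n(n+d)$, and
$$\int_TM\nabla w\cdot\nabla w\le n(n+d)\|w\|_T^2.$$

Apply this to the components of $A^{1/2}(\tau-q-q_0)$, where $q_0$ is cellwise constant. With the best choice of $q$ and $q_0$ we obtain
$$\sum_a\big(\psi_aA(\sigma-s_a),\sigma-s_a\big)\le\|\sigma-\tau\|_A^2+\Big(1+\frac dn\Big)\delta(\tau)^2.\tag{16}$$
Taking $\sigma=0$ gives the upper bounds in (14). The lower bound is Jensen's inequality.

We have shown that $J:(s_a)\mapsto\sum_a\psi_as_a$ maps the Hilbert space $\bigoplus_aX_{n-1}(a)$ onto $X_n$. By definition, $\|\cdot\|_h$ is the quotient norm. The solution of (15) is the Riesz representative of $L\circ J$. It is orthogonal to $\ker J$, so its image represents $L$. ∎

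Let $D$ be a linear map from $X_n$ into a Hilbert space, and put $B=DX_n$. Let $c_P$ be the least constant such that every $v\in B$ equals $D\tau$ for some $\tau$ with $\|\tau\|_A\le c_P\|v\|$. Given a functional $G$ on $X_n$ and $b\in B$, the standard mixed method finds $(\sigma^*,u^*)\in X_n\times B$ with
$$(A\sigma^*,\tau)+(u^*,D\tau)=G(\tau)\quad(\tau\in X_n),\qquad D\sigma^*=b.$$

Let $(\sigma_h,u_h)$ solve the same problem with $(\cdot,\cdot)_h$ as its first form. By (15), $\sigma_h$ can be eliminated on vertex patches, leaving an SPD system on $B$.

**Corollary 3.** On every simplicial mesh and for every $n\ge1$,
$$\|\sigma_h-\sigma^*\|_A\le\tfrac12\Big(1+\frac dn\Big)^{1/2}\delta(\sigma^*),\qquad\|u_h-u^*\|\le\Big(2+\frac dn\Big)c_P\,\delta(\sigma^*).$$

*Proof.* By (14), the form $\Delta(\tau,\tau')=(\tau,\tau')_h-(A\tau,\tau')$ is positive semidefinite. Put
$$\eta=\sigma_h-\sigma^*,\qquad x=\Delta(\sigma_h,\sigma_h)^{1/2},\qquad y=\Delta(\sigma^*,\sigma^*)^{1/2}.$$
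Subtracting the two methods gives
$$(A\eta,\tau)+\Delta(\sigma_h,\tau)+(u_h-u^*,D\tau)=0.$$
Since $D\eta=0$, the choice $\tau=\eta$ gives $\|\eta\|_A^2+x^2\le xy$. Hence $\|\eta\|_A\le y/2$ and $\|\eta\|_A^2+x^2\le y^2$.

For general $\tau$, Cauchy–Schwarz now gives $|(u_h-u^*,D\tau)|\le y\|\tau\|_h$. Both estimates follow from (14) and the definition of $c_P$. ∎

We give three applications. The convergence orders refer to shape-regular meshes and sufficiently smooth solutions, and use $\delta(\sigma^*)\le\|\sigma-\sigma^*\|_A+\delta(\sigma)$.

**Darcy flow.** Take $X_n=\mathrm{BDM}_n$ and $D=\operatorname{div}$, so that $B$ consists of the discontinuous polynomials of degree $n-1$. We obtain a conservative multipoint flux method of order $n$, for every $n$, with an SPD vertex-stencil pressure matrix. For $n=1$ the inner product is the vertex quadrature of [8, 23].

**Hodge Laplacians.** The standard method on $P_n\Lambda^{\ell-1}\times P_n^-\Lambda^\ell$ is
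$$(\sigma^*,\tau)=(u^*,\mathrm d\tau),\qquad(\mathrm d\sigma^*,v)+(\mathrm du^*,\mathrm dv)+(\pi^*,v)=(f,v).$$
Here $\pi^*$ is a discrete harmonic form and $u^*$ is orthogonal to all such forms. This method converges with order $n$, and $c_P$ is bounded independently of $h$ [4].

Replace the first inner product by $(\cdot,\cdot)_h$. By the discrete Hodge decomposition, this does not change $\mathrm d\sigma^*$, $\pi^*$, or the component of $u^*$ orthogonal to $B=\mathrm dX_n$. Corollary 3 with $D=-\mathrm d$ bounds the remaining changes. The modified method thus has order $n$, and its coderivative is local by (15). This extends the simplicial result of Lee and Winther [18] to all degrees.

**Elasticity, uniformly in the degree.** Let $X_n$ be the space of piecewise $P_n$ fields in $\Sigma$, with $n=k+1$. Then $\psi_aX_k(a)\subset Y_a$. For cellwise constant $A$, (13) and (16) show that the solution of (2) satisfies
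$$\|\sigma-\sigma_h\|_A^2\le\|\sigma-\tau\|_A^2+\Big(1+\frac d{k+1}\Big)\delta(\tau)^2$$
for every $\tau\in X_{k+1}$ with $\operatorname{div}\tau=\Pi f$.

If $k\ge d$ and $\Gamma_D=\partial\Omega$, then $\operatorname{div}X_{k+1}=V_h$ by [13]. In that case one may replace $Y_a$ by the polynomial space $\psi_aX_k(a)$, with no splitting of cells, and retain both this bound and Theorem 1(i).

## 8. An obstruction on polygonal meshes

For $k=0$, Theorem 1 gives a traction formula that is exact for affine displacements and uses only their means over the cells touching a facet. No such formula exists on general meshes of convex polygons.

Take $A$ to be the identity, and consider a mesh containing the interior cells
$$Q_1=\{|x|\le1,\ -2\le y\le-x\},\quad Q_2=-Q_1,\quad Q_3=[-3,-1]\times[-24,2],\quad Q_4=-Q_3.$$
These are all the cells touching $F=Q_1\cap Q_2$. Their centroids are $\pm(\frac16,\frac{11}{12})$ and $\pm(2,11)$, and $\ell=11x-2y$ vanishes at each of them.

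The affine displacement $u=\ell\,\nabla\ell$ therefore has the same four means as $u=0$. Its traction on $F$ is $(\nabla\ell\cdot\nu)\nabla\ell$, which is nonzero because $\nu$ is parallel to $(1,1)$. An unconditional method on polygonal meshes must therefore change the unknowns or enlarge the stencil.
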